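\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\inv}{\sf Inv}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\inte}{\sf int}
\DeclareMathOperator{\pf}{\sf pf}
\DeclareMathOperator{\pb}{\sf pb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{The Continuum Limit of Combinatorial Dynamics and a Sharp Noise Threshold for the Conley Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivector fields built from samples of a vector field are used to compute Conley indices and their persistence. We determine what these computations converge to when the sample points are random, the mesh is their Delaunay triangulation, and each sample has an independent random error bound, which may be arbitrarily large. The limit is not the flow. It consists of the curves that deviate from the flow by less than an angle $\theta$, which depends only on the dimension and on the law of the errors. An isolated invariant set that tolerates angular perturbations larger than $\theta$ is recovered with its correct Conley index, and one that tolerates less cannot be isolated. The angle is continuous in the noise law, and zigzag barcodes of sufficiently transverse index pairs survive arbitrary corruption of a constant fraction of the samples. Even for exact data, $\theta$ lies strictly between $0$ and $\pi/2$. In particular, a Hopf bifurcation is detected at a wrong parameter value however fine the mesh is.
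\end{abstract}

\section{Introduction}
\label{sec:intro}

The Conley index \cite{Co78} assigns a homotopy type to an isolated invariant set of a flow. It does not change under small perturbations, which makes it a natural descriptor for systems known only through measurements. The combinatorial vector fields of Forman \cite{Forman} and the multivector fields of Mrozek \cite{Mr17,LKMW} provide a finite setting in which to compute it. One triangulates the sample points, records the directions in which the data cross each face, and extracts index pairs from the resulting directed graph. Dey, Mrozek and Slechta \cite{DMS} applied zigzag persistence \cite{zigzag} to sequences of such pairs, proposed ways to limit the effect of noise, and asked for a stability theory. Their construction has since been developed into methods for tracking invariant sets \cite{DLMS} and describing bifurcations \cite{DLS}.

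A stability theory for sampled flows faces two difficulties. First, realistic noise is not uniformly small. If one sample in a hundred is wrong, then there are errors in every region at every resolution. Second, the mesh is itself a source of error. A combinatorial path may move sideways by about one simplex at every step, and these displacements need not vanish in total as the simplices shrink. Boczko, Kalies and Mischaikow \cite{BKM} gave conditions on a triangulation under which the recurrent set is well approximated. Without such conditions the results are often too coarse \cite{CMLZ}. Recently, Thorpe and Wanner \cite{TW} constructed the canonical multivector field of a flow on a given mesh. They observed that near a strongly rotating focus it can be coarse at every resolution, unless the mesh is adapted to the flow. Szymczak \cite{Sz} computed Morse decompositions that are valid for all vector fields within given error bounds, and Woukeng \cite{Wo} proved a stability theorem for thresholded relations on a fixed graph. To our knowledge, the limit of these computations under refinement of a random mesh has not been identified, even without noise.

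We identify this limit for Poisson--Delaunay meshes in every dimension $n\geq2$. Each sample has an angular error bound, drawn independently from an arbitrary law $\mu$ on $[0,\pi]$. The bound $0$ means an exact sample, and the bound $\pi$ means an outlier. We prove that the mesh and the noise together act exactly like a uniform perturbation of the direction of the vector field by a single angle $\theta=\theta_n(\mu)$. This angle is the same for all vector fields. More precisely, we obtain the following.
\begin{itemize}
\item The push forward of a set fills the region reached by curves that deviate from the vector field by less than $\theta$. It stays within the region reached with any larger angle, provided that no equilibrium lies on the boundary of that region (Theorem~\ref{thm:limit}).
\item The angle $\theta_n(\mu)$ is continuous in $\mu$. For exact data it lies strictly between $0$ and $\pi/2$ (Theorem~\ref{thm:angle}).
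\item Every isolated invariant set $S$ has an isolation angle $\alpha(S)$, defined by the flow alone. If $\alpha(S)>\theta$, then $S$ is recovered with its Conley index. If $\alpha(S)<\theta$, then combinatorial isolation fails in every isolating neighborhood (Theorem~\ref{thm:index}).
\item For index pairs whose boundaries are crossed at an angle larger than $\theta$, the zigzag construction of \cite{DMS} retains every true bar unbroken, for all measurements within the error bounds. One further persistence step removes all the other bars (Theorem~\ref{thm:barcode}).
\end{itemize}
At mesh size $h$, the probability that one of these conclusions fails is at most $e^{-c/h}$. As an illustration, consider the Hopf normal form with parameter $\lambda$ and rotation speed $\omega$. Its periodic orbit is born at $\lambda=0$, but it is resolved only beyond $\lambda=\omega\tan\theta$ (Corollary~\ref{cor:hopf}). This accounts, for random meshes, for the behavior observed in \cite{TW}.

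The core of the proof is a shape theorem for directed walks in a random triangulation. Related theorems are known for lattice models \cite{GM,HS}. Our walks may travel upstream, the mesh has no monotone dependence on the sample, and the preferred direction varies in space. Instead of applying a subadditive ergodic theorem, we show that any shortcut that occurs with probability bounded below can be repeated until it occurs with probability close to one. This is in the spirit of Hammersley's work on subconvolutive sequences \cite{Ha}. We then pass to general vector fields by block and path counting arguments of the kind that is standard in percolation \cite{Gr}. The isolation angle is an angular analog of the intensity of attraction of Meyer and McGehee \cite{MM}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n\geq2$, and $X$ is a locally Lipschitz vector field on $\R^n$. Homology has coefficients in a field. We write $B(x,r)$ for a closed ball and $\angle(\cdot,\cdot)\in[0,\pi]$ for the angle between nonzero vectors.

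\subsection{Multivector Fields and Conley Indices}

Let $K$ be a finite simplicial complex. A \emph{multivector} is a subset of $K$ that is convex in the face order, and a \emph{multivector field} $\V$ is a partition of $K$ into multivectors \cite{LKMW}. Put $F_\V(\sigma)=\cl(\sigma)\cup[\sigma]$, where $[\sigma]$ is the multivector containing $\sigma$. A \emph{path} is a sequence of simplices, each of which lies in the $F_\V$-image of its predecessor. For $A\subseteq K$, the \emph{push forward} $\pf(A)$ consists of the ends of paths starting in $A$, and the \emph{push backward} $\pb(A)$ consists of the starts of paths ending in $A$. We write $|A|$ for the union of the closed simplices of $A$.

If $E\subseteq P\subseteq K$ satisfy $F_\V(P)\subseteq P$ and $F_\V(E)\subseteq E$, then $(P,E)$ is an index pair in $K$, in the sense of \cite{DMS}, for the invariant part of $P\setminus E$. The homology $H_*(P,E)$ is the Conley index of that set. Given such pairs for several multivector fields, the \emph{Conley index persistence} of \cite{DMS} is the barcode of the zigzag module
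\begin{equation}
H_*(P_1,E_1)\leftarrow H_*(P_1\cap P_2,E_1\cap E_2)\rightarrow H_*(P_2,E_2)\leftarrow\cdots\rightarrow H_*(P_m,E_m).
\label{eq:zigzag}
\end{equation}

We also need the classical notions \cite{Co78,Sa}. A compact set $N\subseteq\R^n$ is an \emph{isolating neighborhood} if the largest invariant set $S=\inv N$ in it lies in $\inte N$. Compact sets $L'\subseteq L$ form an \emph{index pair} for $S$ if the closure of $L\setminus L'$ is an isolating neighborhood of $S$, the set $L'$ misses $S$ and is forward invariant relative to $L$, and every orbit leaving $L$ first meets $L'$. The pointed homotopy type of $L/L'$ is the \emph{Conley index} of $S$. It is independent of the pair, and it is constant along a continuous family of vector fields for which $N$ remains isolating.

\subsection{Multivector Fields from Random Samples}

Let the sample points form a Poisson process of intensity $h^{-n}$ in $\R^n$. Each sample point $a$ carries an independent mark $\beta_a\in[0,\pi]$ with law $\mu$. The set of directions that may be measured at $a$ is
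\[
W_a=\{w\in\R^n \;:\; |w|=1,\ \angle(w,X(a))\leq\beta_a\}.
\]
If $X(a)=0$, we let $W_a$ be the whole sphere. The basic example is the law $\mu_p$ with mass $p$ at $\pi$ and mass $1-p$ at $0$. It describes exact data with a fraction $p$ of outliers. We call the closed $n$-simplices of the Delaunay triangulation of the sample \emph{cells}. We write $Y$ for the piecewise linear vector field that agrees with $X$ at the sample points.

\begin{definition}[Sampled Multivector Field]
Let $N$ be compact, and let $K$ consist of the cells that meet $N$, together with their faces. A simplex $\sigma$ is \emph{linked} to a cell $T\in K$ containing it if, for some vertex $a$ of $\sigma$, some $w\in W_a$ lies in the closed tangent cone of $T$ along $\sigma$. We let $\V$ be the finest multivector field on $K$ in which linked simplices share a multivector.
\end{definition}

The finest such field exists because a common refinement of multivector fields is a multivector field. For $\mu=\mu_0$, this is a version of the flow-induced field of \cite{TW} that uses only the vectors at the vertices. For a compact $Z\subseteq N$, we write $\pf(Z)$ and $\pb(Z)$ for the push forward and push backward of the set of cells meeting $Z$.

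A \emph{measurement} is any choice of nonempty sets $W'_a\subseteq W_a$, for instance one noisy direction at each point. It is \emph{sound} if $W'_a$ contains $X(a)/|X(a)|$ whenever $X(a)\neq0$. A measurement defines a multivector field by the same rule, and this field refines $\V$. Thus $\V$ is the worst case allowed by the error bounds.

Most of our arguments take place in a simpler graph. Let $T,T'$ be cells with a common facet, and let $\nu$ be its unit normal pointing into $T'$. We draw an \emph{arrow} $T\to T'$ if $\ip{w}{\nu}\geq0$ for some vertex $a$ of the facet and some $w\in W_a$. When $X(a)\neq0$, the condition at $a$ reads
\begin{equation}
\angle(X(a),\nu)\leq\pi/2+\beta_a .
\label{eq:arrow}
\end{equation}
Replacing $X$ by $-X$ reverses all arrows. A \emph{walk} is a sequence of cells joined by arrows. It is a walk \emph{in} $D$ if all its cells meet $D$. A curve is \emph{admissible} if it is a concatenation of arcs, possibly constant, that lie in the successive cells of a walk.

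\begin{proposition}
\label{prop:walks}
\begin{enumerate}
\item If there is a walk in $N$ from $T$ to $T'$, then there is a path of $\V$ from $T$ to $T'$.
\item If there is a path of $\V$ from $\sigma$ to $\tau$, then every point of $\sigma$ is joined to every point of $\tau$ by an admissible curve in $|K|$.
\item If an orbit segment of $Y$ lies in a compact set $D$ and starts in a cell $T$, then there is a walk in $D$ from $T$ to a cell containing its endpoint.
\item If $F_\V(P)\subseteq P$, then an orbit segment of $Y$ in $N$ that starts in $|P|$ stays in $|P|$.
\end{enumerate}
The same statements hold for the field and the arrows of any sound measurement.
\end{proposition}
\begin{proof}
We begin with an observation. Let $T_0$ and $T$ be cells containing $\sigma$, and let $w$ lie in the tangent cone of $T$ along $\sigma$. Then we can pass from $T_0$ to $T$ by crossing facets that contain $\sigma$ and whose normals, in the direction of crossing, satisfy $\ip{w}{\nu}\geq0$. Indeed, the tangent cones of the cells containing $\sigma$ tile $\R^n$. Choose a generic $w'$ in the interior of the cone of $T$, so close to $w$ that $\ip{w'}{\nu}>0$ implies $\ip{w}{\nu}\geq0$ for all the facet normals involved. A generic ray with direction $w'$ starting in the cone of $T_0$ gives the required crossings.

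(1) If $T\to T'$, then the common facet is a face of $T$ and is linked to $T'$.

(2) Form a directed graph on $K$ with edges from each simplex to its faces and to the cells to which it is linked. Its strongly connected components form a multivector field in which linked simplices lie together, so $\V$ refines it. Hence $\tau$ is reachable from $\sigma$ in this graph. We follow the edges with a curve. For an edge to a face, the curve moves to that face within the current cell. For a link to a cell $T$, the observation gives a walk from the current cell to $T$, during which the curve rests.

(3) Let $A$ be the union of the cells reached from $T$ by walks in $D$. Let $x\in A$ lie in the relative interior of $\sigma$, and so close to $D$ that all cells containing $x$ meet $D$. Suppose that $Y(x)\neq0$. This vector is a combination, with positive coefficients, of the vectors $X(a)$ at the vertices of $\sigma$. So $\ip{Y(x)}{\nu}\geq0$ implies $\ip{X(a)}{\nu}\geq0$ for one of these vertices with $X(a)\neq0$. By the observation, every cell whose tangent cone along $\sigma$ contains $Y(x)$ is reached. Thus $x+tY(x)\in A$ for small $t>0$. By the Nagumo--Brezis theorem \cite{Br}, a locally Lipschitz field that is tangent to a closed set in this sense on an open set preserves it there.

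(4) A simplex of $P$ that meets $N$ is linked to some cell containing it, and this cell lies in $P$. Now apply (3) and (1).
\end{proof}

An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $h\to0$. It holds \emph{overwhelmingly} if, for some $c>0$ and all small $h$, its probability is at least $1-e^{-c/h}$.

We call the sample \emph{$r$-fine on $D$} if every open ball of radius $r$ centered within distance $r$ of $D$ contains a sample point. In this case every cell meeting $D$ has circumradius at most $r$, since a larger empty circumball would contain such a ball. Consequently this event, and on it the cells meeting $D$ with their marks, are determined by the sample within distance $2r$ of $D$. For fixed $r$ and bounded $D$, the sample is overwhelmingly $r$-fine. In particular, $Y$ is overwhelmingly as close to $X$ as we wish on any fixed compact set.

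\section{The Critical Angle}
\label{sec:constant}

In this section $X$ is a constant unit vector $v$. A fixed point of $\R^n$ almost surely lies in a unique cell. We write $x\Rightarrow y$ if there is a walk from the cell containing $x$ to the cell containing $y$. The law of the arrows is invariant under translations and under orthogonal maps fixing $v$, and scaling space only changes $h$.

\subsection{Attainable Directions}

We first show that walks can be steered within a narrow cone, whatever the marks are.

\begin{proposition}
\label{prop:funnel}
There is a constant $b=b(n)\geq2$ such that, for every $\eta>0$, the following walks exist in $B(0,2b\eta)$ w.h.p.: one from each cell meeting $B(0,\eta)$ to the cell containing $b\eta v$, and one from the cell containing $-b\eta v$ to each cell meeting $B(0,\eta)$.
\end{proposition}
\begin{proof}
The second claim is the first one for $-v$. Take $v$ vertical, and rescale so that $h=1$ and $\eta$ becomes $s\to\infty$. Call $z$ a \emph{hub} if $B(z,n)$ lies in the interior of one cell. There are $\rho>n$ and $q>0$ such that $z$ is a hub on an event $H_z$ of probability $q$ determined by the sample in the open $\rho$-ball about $z$. It suffices to place one point near each vertex of a large regular simplex centered at $z$, and no other point in that ball.

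For $u\in\Z^{n-1}$ with $|u|\leq s+n$, fix a shortest lattice path $u=u_0,\dots,u_m=0$. Then $m\leq\sqrt n\,(s+n)$. There are $J\geq(b-1)s/(2\rho)-2$ multiples of $2\rho$ between $s+\rho$ and $bs-\rho$. We visit these heights in increasing order. After $i\leq m$ successes, we test $H_z$ at the point $z$ of the current height above $u_i$. The tests use disjoint balls, so each succeeds with probability $q$ independently of the past. If $b$ is large in terms of $n$, then $m+1\leq qJ/2$ for large $s$. So we obtain $m+1$ successes except with probability at most $e^{-qJ/8}$. By a union bound, w.h.p.\ this happens for all $u$.

Given a cell meeting $B(0,s)$, start at an interior point close to that ball, and let $u$ be the lattice point nearest to its horizontal projection. Move upward to the first hub. Inside the hub above $u_i$, move to a vertical line near $u_{i+1}$ and continue upward. Inside the last hub, move to a vertical line through an interior point of the target cell near $bsv$. Generic vertical lines cross only facets, and do so with $\ip{v}{\nu}>0$. Hence this curve is admissible. It lies in $B(0,2bs)$.
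\end{proof}

\begin{definition}[Critical Angle]
A vector $w\neq0$ is \emph{attainable} if, for some $M$, w.h.p.\ $0\Rightarrow w$ by a walk in $B(0,M)$. The \emph{critical angle} $\theta=\theta_n(\mu)$ is the supremum of $\angle(w,v)$ over the attainable $w$ with $\angle(w,v)\leq\pi/2$.
\end{definition}

By isotropy, $\theta$ does not depend on $v$. For an angle $\alpha$, put
\[
C_\alpha=\{y \;:\; 1/2\leq|y|\leq2,\ \angle(y,v)\leq\alpha\}.
\]

\begin{proposition}
\label{prop:inside}
\begin{enumerate}
\item We have $\theta>0$. Every $w\neq0$ with $\angle(w,v)<\theta$ is attainable with $M=2|w|$. If $\theta<\pi/2$, then no $w$ with $\theta<\angle(w,v)<\pi$ is attainable.
\item Let $\alpha<\theta$, and let $\eta>0$ be sufficiently small. Then w.h.p.\ there is a walk in $B(0,5)$ from each cell meeting $B(0,\eta)$ to each cell meeting $C_\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
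(1) Attainability is preserved by nonzero sums, by positive multiples, and by orthogonal maps fixing $v$. By Proposition~\ref{prop:funnel}, $bv+e$ is attainable for all $e\perp v$ with $|e|\leq1$. So $v$ is attainable and $\theta>0$. Adding positive multiples of $v$ to a vector that is not parallel to $v$ produces every smaller positive angle. This proves the claims about angles. If $w$ is attainable with constant $M$, then $w/k$ is attainable with constant $M/k$. Joining $k$ translates gives a walk within distance $M/k$ of the segment $[0,w]$, so we may take $M=2|w|$.

(2) Put $a=b\eta v$, and cover $C_\alpha$ by finitely many balls $B(y,\eta)$ with $y\in C_\alpha$. For small $\eta$, each $y-2a$ makes an angle less than $\theta$ with $v$. So w.h.p.\ $a\Rightarrow y-a$ in $B(0,5)$ for all these $y$. Apply Proposition~\ref{prop:funnel} at $0$ and at each $y$.
\end{proof}

\subsection{Excluding Wider Walks}

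The definition of $\theta$ only says that wider directions are not reached with probability tending to one. We need them to be reached with small probability. The next proposition supplies this.

\begin{proposition}
\label{prop:outside}
Suppose that $\theta<\pi/2$, and let $0<\gamma<\pi/2$. Let $A_h$ be the event that some admissible curve in $B(0,1)$ runs from $B(0,\eta)$ to a unit vector $y$ with $\angle(y,v)\geq\theta+\gamma$. For all sufficiently small $\eta>0$, we have $\liminf_{h\to0}\mathbb{P}(A_h)=0$.
\end{proposition}
\begin{proof}
Put $c=\min(\sin\gamma,\sin\theta)$, let $\eta\leq c/(8b)$, and put $a=b\eta v$. Fix a unit vector $e\perp v$, and set
\[
u=v\cos\theta+e\sin\theta,\qquad \xi=-v\sin\theta+e\cos\theta .
\]
Thus $u$ lies on the boundary of the cone of attainable vectors, and $\xi$ is its outer normal there. By Proposition~\ref{prop:inside},
\begin{equation}
su-t\xi\ \text{ is attainable whenever }\ 0<t\leq s\tan\theta .
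\label{eq:attain}
\end{equation}

Suppose that $\mathbb{P}(A_h)$ is bounded below for all small $h$. Cover the possible endpoints by finitely many balls of radius $\eta$ centered at such endpoints. An orthogonal map fixing $v$ moves each center to a unit vector $y=v\cos\phi+e\sin\phi$ with $\theta+\gamma\leq\phi\leq\pi$. Note that $\ip{y}{\xi}=\sin(\phi-\theta)\geq c$. Hence there is an $\varepsilon\in(0,1]$, with $2/\varepsilon$ an integer, such that for every small $h$ one of these finitely many $y$ gives probability at least $\varepsilon$ to the following event $G$: the sample is $\frac12$-fine on $B(0,1)$, and some walk in $B(0,1)$ leads from a cell meeting $B(0,\eta)$ to a cell meeting $B(y,\eta)$. Let $G_x$ be the translate of $G$ by $x+a$. It is determined by the sample in $B(x,3)$.

The vector $y$ may depend on $h$, so we replace it by a fixed vector. Put
\[
y^*=(2+\cot\theta)\,u+\tfrac{c}{2}\,\xi,\qquad d=7u-\tfrac{\varepsilon c}{8}\,\xi .
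\]
The vector $y^*-y-2a$ has $u$-component at least $\cot\theta$ and $\xi$-component in $[-1,-c/4]$. By \eqref{eq:attain}, this vector and $d$ are attainable. Now apply Proposition~\ref{prop:funnel} at $x+a$ and at $x+a+y$. Outside an event of probability $o(1)$, the event $G_x$ implies
\[
x\Rightarrow x+y+2a\Rightarrow x+y^*
\]
by walks in $B(x,M)$, where $M$ does not depend on $x$ or $h$.

Fix a multiple $k$ of $2/\varepsilon$. Starting from $x_0=0$, we make $k$ steps. If $G_{x_i}$ occurs and we have used fewer than $\varepsilon k/2$ shortcuts, we use a shortcut and put $x_{i+1}=x_i+y^*+d$. Otherwise we put $x_{i+1}=x_i+d$. The $u$-coordinate increases by at least $7$ at every step, so the balls $B(x_i,3)$ are disjoint. The position $x_i$ depends only on the earlier tests. Therefore the tests are independent trials, each with success probability at least $\varepsilon$. Except with probability at most $e^{-\varepsilon k/8}$, we use exactly $\varepsilon k/2$ shortcuts and arrive at
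\[
x_k=kw,\qquad\text{where}\quad w=d+\tfrac{\varepsilon}{2}\,y^* .
\]
Only finitely many positions $x_i$ are possible, so w.h.p.\ every step is realized by a walk. The resulting walk lies in $B(0,M'k)$, with $M'$ independent of $k$ and $h$. Dividing all lengths by $k$ gives
\[
\liminf_{h\to0}\ \mathbb{P}\bigl(0\Rightarrow w\text{ in }B(0,M')\bigr)\geq1-e^{-\varepsilon k/8}.
\]
As $k$ can be arbitrarily large, $w$ is attainable. But $\ip{w}{u}>0$ and $\ip{w}{\xi}=\varepsilon c/8>0$, so $\theta<\angle(w,v)<\pi$. This contradicts Proposition~\ref{prop:inside}.
\end{proof}

\section{The Continuum Limit}
\label{sec:limit}

We return to a general vector field $X$. On a block whose size is a large fixed multiple of $h$, the arrows of $X$ usually coincide with those of a constant field. Exceptional blocks occur with positive density, but no curve can make much use of them.

\subsection{Good and Bad Blocks}

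Given $\eta\in(0,1)$ and $\ell>0$, the \emph{grid} is $(\eta\ell/\sqrt n)\Z^n$. The closed grid cube centered at a grid point $z$ lies in $B(z,\eta\ell/2)$. Closeness of noise laws always refers to weak convergence.

\begin{proposition}
\label{prop:blocks}
For each $h$, let $\mathcal{E}_h$ be a property of the cells meeting $B(0,5)$ and of the arrows between them. Suppose that $\limsup_{h\to0}\mathbb{P}(\mathcal{E}_h)=1$ for the constant field $v$ and the law $\mu$. Let $X$ have no zero on a compact set $D$, and let $\eta\in(0,1)$ and $s,\delta>0$. Then there is an $h_0>0$ with the following property.

Put $\ell=h/h_0$. For each grid point $z\in D$, fix a similarity of ratio $1/\ell$ that takes $z$ to $0$ and the direction of $X(z)$ to $v$. Call $z$ \emph{good} if it takes the cells and arrows of $X$ to a configuration satisfying $\mathcal{E}_{h_0}$, and \emph{bad} otherwise. Overwhelmingly, for every $k$, every sequence of $k$ distinct grid points in $D$ with consecutive distances at most $s\ell$ contains at most $\delta(k+1/\ell)$ bad points. This remains true if the marks have any law sufficiently close to $\mu$.
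\end{proposition}
\begin{proof}
Let $m_1$ and $m_2$ be the numbers of grid points within distance $12\ell$ and $s\ell$ of a given one. They do not depend on $\ell$. Choose $\varepsilon>0$ with $\varepsilon^{\delta/m_1}\leq1/(4m_2)$. Choose $h_0$ so that, at mesh size $h_0$, with probability greater than $1-\varepsilon/3$ the sample is $\frac12$-fine on $B(0,5)$ and $\mathcal{E}_{h_0}$ holds.

For the constant field, equality in \eqref{eq:arrow} almost surely never occurs. Indeed, the marks are independent of the points, and the $n$-tuples of points whose normal makes a prescribed angle with $v$ form a null set. So there is a $\tau>0$ such that, except with probability $\varepsilon/3$, the two sides of \eqref{eq:arrow} differ by more than $2\tau$ for all facets of the cells meeting $B(0,5)$ and all their vertices. If a law $\mu'$ is close to $\mu$, we can couple the marks, independently at each point, so that except with probability $\varepsilon/3$ all marks in $B(0,6)$ change by at most $\tau$. The intersection of these three events has probability greater than $1-\varepsilon$ and is determined by the marked sample in $B(0,6)$.

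For small $h$, the direction of $X$ varies by less than $\tau$ on each $B(z,6\ell)$ with $z\in D$. On the transported event, the arrows near $z$ therefore agree with those of the constant field and the law $\mu$. Thus $z$ is good on an event of probability greater than $1-\varepsilon$ that is determined in $B(z,6\ell)$.

Any $j$ grid points include at least $j/m_1$ whose balls $B(z,6\ell)$ are disjoint. So they are all bad with probability at most $\varepsilon^{j/m_1}$. There are $O(\ell^{-n})m_2^k$ sequences of length $k$, and each has $2^k$ subsets. The probability of failure is therefore at most
\[
O(\ell^{-n})\sum_{k\geq1}(2m_2)^k\,\varepsilon^{\delta(k+1/\ell)/m_1}=O(\ell^{-n})\,4^{-1/\ell}. \qedhere
\]
\end{proof}

To apply this to a curve $\Gamma:[0,1]\to\R^n$, we extract its \emph{skeleton}. Let $z_1$ be a grid point whose cube contains $\Gamma(0)$. Given $z_i$, let $s_i$ be the last time at which $\Gamma$ is in the cube of $z_i$. If $\Gamma$ afterwards reaches distance $\ell$ from $z_i$, let $t_i$ be the first such time, and let $z_{i+1}$ be a grid point whose cube contains $\Gamma(t_i)$. Otherwise we stop. The points $z_1,\dots,z_k$ are distinct, and their consecutive distances are at most $2\ell$. The endpoints of $\Gamma$ are within $\ell$ of $z_1$ and $z_k$. The intervals $[s_i,t_i]$ do not overlap, and $\Gamma([s_i,t_i])\subseteq B(z_i,\ell)$.

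\subsection{Barriers and Passages}

The first result says that a hypersurface crossed by the flow at an angle larger than $\theta$ cannot be crossed in the opposite direction over any macroscopic distance.

\begin{proposition}
\label{prop:barrier}
Let $D$ be compact, and let $g$ be a $C^1$ function near $D$. Suppose that on $D$ the fields $X$ and $\nabla g$ have no zeros and $\angle(X,-\nabla g)<\pi/2-\theta_n(\mu)$. For every $\kappa>0$, overwhelmingly no admissible curve in $D$ increases $g$ by $\kappa$ or more. The conclusion persists if the marks have any law sufficiently close to $\mu$.
\end{proposition}
\begin{proof}
Choose $\gamma>0$ and a compact neighborhood $D^+$ of $D$ on which $\angle(X,-\nabla g)\leq\pi/2-\theta-2\gamma$. Choose $\eta\leq\sin\gamma$ small enough for Proposition~\ref{prop:outside}. We apply Proposition~\ref{prop:blocks} on $D^+$, with $\mathcal{E}_h$ the complement of $A_h$, with $s=2$, and with a $\delta$ to be chosen.

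Let $z_1,\dots,z_k$ be the skeleton of an admissible curve $\Gamma$ in $D$. If $i<k$ and $z_i$ is good, then $\Gamma(t_i)=z_i+\ell y$ for a unit vector $y$ with $\angle(y,X(z_i))<\theta+\gamma$. Hence $\ip{\nabla g(z_i)}{y}\leq-|\nabla g(z_i)|\sin\gamma$. Since $|z_{i+1}-\Gamma(t_i)|\leq\eta\ell/2$, for small $h$ we obtain
\[
g(z_{i+1})-g(z_i)\leq-c_1\ell,\qquad c_1=\tfrac14\sin\gamma\,\min_{D^+}|\nabla g| .
\]
Every other step increases $g$ by at most $c_2\ell$, where $c_2$ depends only on $g$ and $D^+$. The total increase of $g$ along $\Gamma$ is thus at most
\[
-c_1\ell k+(c_1+c_2)\,\ell\,\delta\,(k+1/\ell)+O(\ell).
\]
If $(c_1+c_2)\delta\leq\min(c_1,\kappa/2)$, this is less than $\kappa$ for small $h$.
\end{proof}

\begin{definition}[$\alpha$-Curve]
For $\alpha\in[0,\pi/2]$, an \emph{$\alpha$-curve} is a polygonal curve on which $X$ has no zero, and each of whose closed segments makes an angle less than $\alpha$ with $X$ at all of its points.
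\end{definition}

The second result says that every $\theta$-curve is followed by walks, and that their first and last cells can be prescribed.

\begin{proposition}
\label{prop:passage}
Let $D$ be a neighborhood of a $\theta_n(\mu)$-curve from $x$ to $y$. There is an $r>0$ such that, overwhelmingly, there is a walk in $D$ from each cell meeting $B(x,r)$ to each cell meeting $B(y,r)$. The conclusion persists if the marks have any law sufficiently close to $\mu$.
\end{proposition}
\begin{proof}
By concatenation, it suffices to treat a single segment. Let $x=0$ and $y=|y|w$. We shrink $D$ to the closed $r_0$-neighborhood of the segment, so that $\angle(w,X)\leq\alpha-2\gamma$ on $D$ for some $\alpha<\theta$ and $\gamma>0$. Overwhelmingly, $Y\neq0$ and $\angle(w,Y)\leq\alpha$ on $D$. We apply Proposition~\ref{prop:blocks} to the property in Proposition~\ref{prop:inside}(2), with a small $\eta\leq\min(1/2,\sin\gamma)$, with $s=1+2/\cos\alpha$, and with a $\delta$ to be chosen.

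Call the hyperplane $\ip{\cdot}{w}=i\ell$ \emph{level} $i$. It meets the axis $\R w$ at $p_i=i\ell w$. Put $m=\lfloor|y|/\ell\rfloor$. Given a cell $T$ meeting $B(0,r)$, we construct points $q_i$ on successive levels, each lying in a cell reached from $T$. We start at a point of $T\cap B(0,r)$ and follow $Y$ to the next level, using Proposition~\ref{prop:walks}(3). The index $i_0$ of this level satisfies $|i_0|\leq r/\ell+1$. Given $q_i$ with $i<m$, let $z_i$ be a nearest grid point.
\begin{itemize}
\item If $z_i$ is bad, we follow $Y$ to level $i+1$. The distance from the axis increases by at most $\ell\tan\alpha$.
\item If $z_i$ is good, we obtain $q_{i+1}$ from $q_i+\ell w$ by moving toward the axis by $\ell\sin\gamma$, stopping at the axis if we reach it. The vector $q_{i+1}-z_i$ has length between $\ell/2$ and $2\ell$ and makes an angle at most $2\gamma$ with $w$. So its angle with $X(z_i)$ is at most $\alpha$, and the cells containing $q_{i+1}$ are reached.
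\end{itemize}
The points $z_i$ are distinct, and their consecutive distances are at most $s\ell$. For small $r$ there are at most $2m$ steps. As long as the construction stays in $D$, at most $j=\delta(2|y|+1)/\ell$ of them are bad. Hence the distance from the axis never exceeds
\[
r_1=r+\ell(1+j)\tan\alpha=r+\delta(2|y|+1)\tan\alpha+O(\ell).
\]
For small $r$ and $\delta$ this is less than $r_0/2$. By induction, the whole construction and its walks stay in $D$.

A good step that ends off the axis reduces the distance by $\ell\sin\gamma$. So at most $j+r_1/(\ell\sin\gamma)$ steps end off the axis. We choose $r$ and $\delta$ so small that this number, plus $|i_0|+1$, is less than $m/4$ for small $\ell$. Then $T$ reaches the cell containing $p_i$ for more than half of the indices $0\leq i\leq m$.

Now let $T'$ meet $B(y,r)$. We run the same construction for $-X$, from $T'$ down to level $0$, with the same levels. It shows that $T'$ is reached from the cell containing $p_i$ for more than half of these indices. Some index has both properties, and the cell containing $p_i$ is almost surely unique.
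\end{proof}

\subsection{The Limit of the Push Forward}

For open sets $U\subseteq O$, let $R_\alpha(U,O)$ consist of $U$ and the endpoints of all $\alpha$-curves in $O$ that start in $U$. This set is open, because a small translate of an $\alpha$-curve is an $\alpha$-curve. We can now identify the limit of the combinatorial dynamics.

\begin{theorem}
\label{thm:limit}
Let $Z\subseteq N$ be compact, and let $\theta=\theta_n(\mu)$.
\begin{enumerate}
\item Every compact subset of $R_\theta(\inte Z,\inte N)$ is overwhelmingly contained in $|\pf(Z)|$.
\item Let $U\subseteq O$ be open sets with $Z\subseteq U$ and $N\subseteq O$. Let $\theta<\alpha\leq\pi/2$, and put $R=R_\alpha(U,O)$. If $X$ has no zero on $O\cap\partial R$, then overwhelmingly $|\pf(Z)|\subseteq R$.
\end{enumerate}
The same holds for $\pb(Z)$, with the reachable sets taken for $-X$.
\end{theorem}
\begin{proof}
(1) Cover the compact set by finitely many balls, each of which lies in $Z$ or is a target ball $B(y,r)$ of Proposition~\ref{prop:passage} for a curve in $\inte N$ starting in $\inte Z$. Then apply Proposition~\ref{prop:walks}(1).

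(2) Let $D\subseteq O$ be a compact neighborhood of $N$. Overwhelmingly $|K|\subseteq D$. By Proposition~\ref{prop:walks}(2), it suffices to exclude admissible curves in $D$ from $Z$ to $D\setminus R$. We obtain a barrier by smoothing $R$, as is done for time functions of cone fields \cite{FS}.

Write $\alpha=\theta+2\gamma$. Let $f$ be the convolution of the indicator function of $R$ with a smooth radial probability density that is positive exactly on the open ball of radius $r$. We take $r$ so small that $f=1$ on $Z$, and that the following holds for every $x\in D$ within distance $r$ of $\partial R$: the ball $B(x,2r)$ lies in $O$, and on it $X$ has no zero and makes an angle less than $\gamma$ with $X(x)$. Near all other points of $D$, the function $f$ equals the indicator function.

Fix such an $x$ and a unit vector $w$ with $\angle(w,X(x))\leq\theta+\gamma$. Every segment in $B(x,2r)$ with direction $w$ is an $\alpha$-curve. This has two consequences. First, translating $R\cap B(x,r)$ by $tw$, with $0<t\leq r$, gives a subset of $R$. So $\ip{\nabla f(x)}{w}\geq0$ for all these $w$, and therefore
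\[
\nabla f(x)=0\qquad\text{or}\qquad\angle(X(x),\nabla f(x))\leq\pi/2-\theta-\gamma .
\]
Second, if $x\notin R$, then none of the points $x-tw$ with $0<t\leq r$ lies in $R$. These points fill a solid cone. Hence $f\leq1-c_0$ on $D\setminus R$ for some $c_0>0$.

By Sard's theorem, the critical values of $f$ on $D$ form a compact null set. Choose a nondegenerate interval $[c_1,c_2]\subseteq(1-c_0,1)$ that avoids them, and put $D'=D\cap f^{-1}[c_1,c_2]$. A curve in $D$ from $Z$ to $D\setminus R$ has a subarc in $D'$ along which $-f$ increases by $c_2-c_1$. Proposition~\ref{prop:barrier}, applied to $g=-f$ on $D'$, excludes such subarcs.

For the push backward, reverse all walks and curves.
\end{proof}

\subsection{Dependence on the Noise}

The next theorem shows that the limit is stable under changes of the noise. It also shows that, for exact data, the limit is neither the flow nor a field of half-spaces.

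\begin{theorem}
\label{thm:angle}
The function $\mu\mapsto\theta_n(\mu)$ is continuous for weak convergence and nondecreasing for the stochastic order. Moreover,
\[
0<\theta_n(\mu_0)<\pi/2\qquad\text{and}\qquad\theta_n(\mu_1)=\pi/2 .
\]
\end{theorem}
\begin{proof}
We work with a constant field $v$. Increasing the marks only adds arrows, which gives monotonicity. For $\mu_1$ all arrows are present, so $\theta=\pi/2$. Positivity was shown in Proposition~\ref{prop:inside}.

For continuity, let $0<\alpha_1<\alpha_2<\pi/2$, and fix a unit vector $e\perp v$. Put $w=v\cos\alpha_2+e\sin\alpha_2$, and let $g$ be the linear function with gradient $-v\sin\alpha_1+e\cos\alpha_1$. Then $g(w)>0$ and $\angle(v,-\nabla g)=\pi/2-\alpha_1$. Consider the event that an admissible curve in $B(0,3)$ joins $0$ to $w$. If $\theta<\alpha_1$, its probability tends to $0$ by Proposition~\ref{prop:barrier}. If $\theta>\alpha_2$, its probability tends to $1$ by Proposition~\ref{prop:passage}. Both conclusions persist for nearby laws $\mu'$. So $\theta_n(\mu)<\alpha_1$ implies $\theta_n(\mu')\leq\alpha_2$, and $\theta_n(\mu)>\alpha_2$ implies $\theta_n(\mu')\geq\alpha_1$. This proves continuity.

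Finally, let $\mu=\mu_0$. For adjacent Delaunay cells $T,T'$, the circumcenter of $T'$ minus that of $T$ is a positive multiple of the normal $\nu$ pointing into $T'$. This fact underlies Edelsbrunner's acyclicity theorem \cite{Ed}. Hence the height $\ip{\cdot}{v}$ of the circumcenter never decreases along a walk. We show that it increases at a definite rate.

Let $\mathcal{E}_h$ say that all cells meeting $B(0,5)$ have circumradius at most $1/10$, and that their facet normals satisfy $|\ip{\nu}{v}|\geq\tau_h$. We can choose $\tau_h>0$ so that $\mathcal{E}_h$ holds w.h.p. Apply Proposition~\ref{prop:blocks} with $D=B(0,3)$, $\eta=1/2$, $s=2$ and $\delta=1/10$, and put $\tau=\tau_{h_0}$.

Let $w$ be a unit vector with $\angle(w,v)<\theta$. W.h.p.\ an admissible curve in $B(0,5/2)$ joins $0$ to $w$. Its skeleton has $k\geq1/(2\ell)$ points, of which at most $3k/10$ are bad. So for small $h$, at least $k/2$ indices $i<k$ are good. For such an index, the points $\Gamma(s_i)$ and $\Gamma(t_i)$ are at least $3\ell/4$ apart. The circumcenters of the corresponding cells of the walk are thus at least $\ell/2$ apart. Every step between them has the direction of a normal with $\ip{\nu}{v}\geq\tau$, so the height increases by at least $\tau\ell/2$. The total increase is at least $\tau/8$. The first and last circumcenters converge in probability to $0$ and $w$, and so $\ip{w}{v}\geq\tau/8$. Since $\tau$ does not depend on $w$, we conclude that $\cos\theta\geq\tau/8>0$.
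\end{proof}

\section{Conley Index Persistence under Noise}
\label{sec:conley}

We now translate the continuum limit into statements about Conley indices. We treat first a single vector field, and then a sequence of them.

\subsection{A Sharp Threshold for the Conley Index}

An \emph{isolating pair} for an isolated invariant set $S$ consists of compact sets $Z,N$ with $S=\inv N\subseteq\inte Z$ and $Z\subseteq\inte N$.

\begin{definition}[Isolation Angle]
The set $S$ is \emph{$\alpha$-isolated} if it has an isolating pair $(Z,N)$ for which all $\alpha$-curves in $\inte N$ with both ends in $\inte Z$ lie in one compact subset of $\inte N$. The \emph{isolation angle} $\alpha(S)$ is the supremum of all such $\alpha\in[0,\pi/2]$.
\end{definition}

From an isolating pair, two graph searches produce the combinatorial index pair
\[
P=\pf(Z),\qquad E=P\setminus\pb(Z).
\]
The set $Q=P\setminus E$ consists of the simplices on paths that start and end at cells meeting $Z$. The computation isolates $S$ if $Q$ stays away from the boundary of $N$.

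\begin{theorem}
\label{thm:index}
Let $S$ be an isolated invariant set of $X$, and let $\theta=\theta_n(\mu)$.
\begin{enumerate}
\item If $\alpha(S)>\theta$, then there are an isolating pair $(Z,N)$ and a compact set $C\subseteq\inte N$ such that, overwhelmingly, $|Q|\subseteq C$ and $|P|/|E|$ has the homotopy type of the Conley index of $S$.
\item If $\alpha(S)<\theta$, then for every isolating pair $(Z,N)$ and every compact set $C\subseteq\inte N$, overwhelmingly $|Q|\not\subseteq C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $(Z_0,N_0)$ show that $S$ is $\alpha$-isolated for some $\alpha>\theta$. Put $U=\inte Z_0$ and $O=\inte N_0$. Let $C\subseteq O$ be a compact set that contains $Z_0$ and all $\alpha$-curves in $O$ with both ends in $U$. Take any compact neighborhood $Z\subseteq U$ of $S$ and any compact neighborhood $N\subseteq O$ of $C$. Let $R^+$ and $R^-$ be the sets $R_\alpha(U,O)$ for $X$ and $-X$. The zeros of $X$ in $O$ belong to $S\subseteq U$, so they do not lie on $\partial R^\pm$. By Theorem~\ref{thm:limit}, overwhelmingly
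\[
|Q|\subseteq R^+\cap R^-\subseteq C .
\]

If $Y$ is close enough to $X$ on $N$, then for each field $(1-t)X+tY$, $0\leq t\leq1$, the invariant part of $N$ lies in $\inte Z$. So the invariant part $S_Y$ of $N$ for $Y$ has the same Conley index as $S$. It remains to check that $(|P|\cap N,|E|\cap N)$ is an index pair for $S_Y$.

A simplex whose relative interior meets $Z$ is a face of a cell meeting $Z$, and it is linked to such a cell. It therefore belongs to $Q$. Thus
\[
S_Y\subseteq\inte Z\subseteq|P|\setminus|E|\subseteq C\subseteq\inte N .
\]
By Proposition~\ref{prop:walks}(4), both $|P|$ and $|E|$ are forward invariant for $Y$ relative to $N$. An orbit can leave $|P|\cap N$ only through a point of $|P|\cap\partial N$, and such a point lies in $|E|$. So we have an index pair. Its quotient is $|P|/|E|$, since both spaces are the one-point compactification of $|P|\setminus|E|$.

(2) Since $S$ is not $\theta$-isolated, some $\theta$-curve in $\inte N$ with both ends in $\inte Z$ passes through a point $q\notin C$. We may assume that $C\supseteq Z$, so $q$ divides this curve into two $\theta$-curves. By Proposition~\ref{prop:passage}, overwhelmingly the cell containing $q$ belongs to both $\pf(Z)$ and $\pb(Z)$.
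\end{proof}

Together with Theorem~\ref{thm:angle}, this describes the effect of outliers. A set with $\alpha(S)>\theta_n(\mu_0)$ survives a positive fraction of them. A set with $\alpha(S)<\pi/2$ is lost at some fraction $p<1$. A set with $\alpha(S)<\theta_n(\mu_0)$ is lost even when the data are exact.

\begin{corollary}
\label{cor:hopf}
Consider the planar system $\dot r=\lambda r-r^3$, $\dot\varphi=\omega$ in polar coordinates, with $\omega>0$. Suppose that $\theta=\theta_2(\mu)<\pi/2$.
\begin{enumerate}
\item For $\lambda>0$, the periodic orbit has isolation angle $\arctan(\lambda/\omega)$. It is therefore recovered if $\lambda>\omega\tan\theta$, and it cannot be isolated if $\lambda<\omega\tan\theta$.
\item Let $|\lambda|<\omega\tan\theta$, and let $N$ contain the punctured disk $\Omega=\{0<r^2<\lambda+\omega\tan\theta\}$. Overwhelmingly, all cells meeting a given compact subset of $\Omega$ lie in a single strongly connected component of $F_\V$.
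\end{enumerate}
\end{corollary}
\begin{proof}
The field crosses the circle of radius $r$ at the angle $\arctan(|\lambda-r^2|/\omega)$. In an open annulus on which this angle is less than $\alpha$, any two points are joined by an $\alpha$-curve. To see this, take polygons inscribed in spirals of small pitch. This observation and Proposition~\ref{prop:passage} prove (2).

For (1), first let $\alpha<\arctan(\lambda/\omega)$. Let $Z$ be a closed annulus with small inner radius and large outer radius. The field enters $Z$ at an angle greater than $\alpha$, so no $\alpha$-curve leaves $Z$. Hence the orbit is $\alpha$-isolated, with $N$ a slightly larger annulus. Now let $\alpha>\arctan(\lambda/\omega)$, and let $(Z,N)$ be any isolating pair. Take the smallest $\rho$ with $\{\rho<r\leq\sqrt\lambda\}\subseteq\inte N$. Since $0\notin N$, we have $\rho>0$, and the circle $r=\rho$ meets $\partial N$. By the observation, $\alpha$-curves in $\inte N$ with both ends in $\inte Z$ come arbitrarily close to $\partial N$.
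\end{proof}

For $-\omega\tan\theta<\lambda<0$, every orbit converges to the origin. Nevertheless, the computed dynamics is recurrent on a region whose size does not shrink with $h$.

\subsection{Stability of Zigzag Barcodes}

A \emph{$\theta$-trapping region} for $X$ is a compact set $L=\{g\leq0\}$, where $g$ is a $C^1$ function on $\R^n$ such that on $\{g=0\}$ the fields $X$ and $\nabla g$ have no zeros and $\angle(X,-\nabla g)<\pi/2-\theta$. The empty set is allowed. Two such regions $L'\subseteq\inte L$ form a classical index pair. For example, if $X$ is the negative gradient of a function and $\theta<\pi/2$, then every compact sublevel set at a regular value is a $\theta$-trapping region.

Let $X_1,\dots,X_m$ be vector fields sampled at the same points. For each $i$, the marks are independent with law $\mu$, but they may depend on each other across different $i$. Let $L'_i=\{g'_i\leq0\}$ and $L_i=\{g_i\leq0\}$ be $\theta$-trapping regions for $X_i$, with $L_i'\subseteq\inte L_i$ and $L_i\subseteq\inte N$. We assume that $\nabla g_i$ and $\nabla g_{i+1}$ never have opposite directions on $\{g_i=g_{i+1}=0\}$, and likewise for the primed functions. Let $\mathbb{L}$ be the module \eqref{eq:zigzag} of the pairs $(L_i,L'_i)$. We call its bars the \emph{true} bars.

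Fix a small $\delta>0$, and choose a measurement of each $X_i$. For $s=1,2$, put
\[
P_i^s=\pf\bigl(\{g_i\leq-s\delta\}\bigr),\qquad E_i^s=\pf\bigl(\{g'_i\leq-s\delta\}\bigr),
\]
where the push forward is taken in the multivector field of the $i$-th measurement. Let $\mathbb{M}^s$ be the module \eqref{eq:zigzag} of these combinatorial index pairs. Inclusion induces a morphism $\mathbb{M}^2\to\mathbb{M}^1$.

\begin{theorem}
\label{thm:barcode}
Let $\delta$ be sufficiently small. Overwhelmingly, the following hold simultaneously for all measurements.
\begin{enumerate}
\item The barcodes of $\mathbb{M}^1$ and $\mathbb{M}^2$ contain every true bar, with its multiplicity.
\item The image of $\mathbb{M}^2\to\mathbb{M}^1$ is isomorphic to $\mathbb{L}$.
\item If the measurements are sound, then every other bar of $\mathbb{M}^1$ or $\mathbb{M}^2$ is supported at a single intersection term of \eqref{eq:zigzag}.
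\end{enumerate}
\end{theorem}
\begin{proof}
For $s=0,1,2$, let $\mathbb{L}^s$ be the module of the pairs $(\{g_i\leq-s\delta\},\{g'_i\leq-s\delta\})$, so that $\mathbb{L}^0=\mathbb{L}$. For small $\delta$, the maps $\mathbb{L}^2\to\mathbb{L}^1\to\mathbb{L}^0$ are isomorphisms. Indeed, let $g$ be one of the defining functions, or the maximum of two consecutive ones. By the assumption on the gradients and a partition of unity, there is a smooth vector field along which $g$ decreases at a definite rate near $\{g=0\}$. Its flow shows that the inclusions between the sets $\{g\leq-s\delta\}$ are homotopy equivalences. The five lemma gives the claim for pairs.

For small $\delta$, the hypothesis of Proposition~\ref{prop:barrier} holds on each shell $\{-2\delta\leq g_i\leq0\}$. Every path of a measured field is a path of the worst-case field. So Propositions~\ref{prop:walks}(2) and~\ref{prop:barrier} give, overwhelmingly and for all measurements,
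\[
\{g_i\leq-2\delta\}\subseteq|P_i^2|\subseteq\{g_i\leq-\delta\}\subseteq|P_i^1|\subseteq L_i .
\]
The same holds for the primed functions and the sets $E_i^s$. These inclusions pass to intersections, so they induce morphisms
\[
\mathbb{L}^2\to\mathbb{M}^2\to\mathbb{L}^1\to\mathbb{M}^1\to\mathbb{L}^0 .
\]
We now use the sandwich argument of homology inference \cite{CEH}. The composites $\mathbb{L}^s\to\mathbb{M}^s\to\mathbb{L}^{s-1}$ are isomorphisms. So $\mathbb{L}$ is a direct summand of $\mathbb{M}^s$, and (1) follows from the uniqueness of interval decompositions \cite{zigzag}. Also, $\mathbb{M}^2\to\mathbb{L}^1$ is surjective and $\mathbb{L}^1\to\mathbb{M}^1$ is injective. This proves (2).

For (3), let $Y_i$ interpolate $X_i$. Overwhelmingly, $g_i$ decreases along $Y_i$ at a definite rate on the shell. So $L_i$ is forward invariant for $Y_i$, and some time-$t$ map of $Y_i$ sends $L_i$ into $\{g_i\leq-2\delta\}\subseteq|P_i^s|$. For a sound measurement, $|P_i^s|$ is also forward invariant, by Proposition~\ref{prop:walks}(4). Hence this map is a homotopy inverse of the inclusion $|P_i^s|\subseteq L_i$. The same argument applies to $|E_i^s|\subseteq L_i'$. The complementary summand of $\mathbb{L}$ in $\mathbb{M}^s$ therefore vanishes except at the intersection terms. No two of these terms are adjacent.
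\end{proof}

For $\mu=\mu_p$, parts (1) and (2) allow an adversary who sees the entire mesh to choose the directions at all outliers. The computation does not need to know which samples these are. By Theorem~\ref{thm:angle}, any finite family of $\theta_n(\mu_0)$-trapping regions tolerates some fixed fraction $p>0$ of them, independently of the mesh size.

\section{Conclusion}

On a Poisson--Delaunay mesh, discretization and independent noise have the same macroscopic effect as a uniform angular perturbation of size $\theta_n(\mu)$. This one number decides which isolated invariant sets can be recovered, and it gives a stability theorem for Conley index persistence under noise that is not small. It also shows that features below the threshold require an adapted mesh or a different construction, since additional random samples do not help.

Several questions remain open. We have not computed $\theta_n(\mu_0)$, even in the plane, and we have not shown that $\theta_n(\mu_p)$ increases strictly until it reaches $\pi/2$. Theorem~\ref{thm:index} leaves the case $\alpha(S)=\theta$ undecided. For noisy data, our lower bounds concern the worst case allowed by the error bounds. A single random measurement can also delete arrows, and its exact limit is not determined here. Finally, it would be useful to know how the critical angle behaves in high dimensions, and for the meshes produced by standard refinement algorithms.

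\begin{thebibliography}{99}

\bibitem{BKM}
E.~Boczko, W.~D. Kalies, and K.~Mischaikow.
Polygonal approximation of flows.
{\em Topology Appl.}, 154:2501--2520, 2007.

\bibitem{Br}
H.~Brezis.
On a characterization of flow-invariant sets.
{\em Comm. Pure Appl. Math.}, 23:261--263, 1970.

\bibitem{zigzag}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
{\em Found. Comput. Math.}, 10:367--405, 2010.

\bibitem{CMLZ}
G.~Chen, K.~Mischaikow, R.~S. Laramee, and E.~Zhang.
Efficient Morse decompositions of vector fields.
{\em IEEE Trans. Vis. Comput. Graph.}, 14:848--862, 2008.

\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Stability of persistence diagrams.
{\em Discrete Comput. Geom.}, 37:103--120, 2007.

\bibitem{Co78}
C.~Conley.
{\em Isolated Invariant Sets and the Morse Index}.
CBMS Regional Conference Series 38. American Mathematical Society, 1978.

\bibitem{DLMS}
T.~K. Dey, M.~Lipi\'nski, M.~Mrozek, and R.~Slechta.
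Tracking dynamical features via continuation and persistence.
In {\em 38th Symposium on Computational Geometry}, 2022.

\bibitem{DLS}
T.~K. Dey, M.~Lipi\'nski, and M.~Soriano-Trigueros.
Conley--Morse persistence barcode: a homological signature of combinatorial bifurcations.
arXiv:2504.17105, 2025.

\bibitem{DMS}
T.~K. Dey, M.~Mrozek, and R.~Slechta.
Persistence of the Conley index in combinatorial dynamical systems.
In {\em 36th Symposium on Computational Geometry}, 2020. arXiv:2003.05579.

\bibitem{Ed}
H.~Edelsbrunner.
An acyclicity theorem for cell complexes in $d$ dimensions.
{\em Combinatorica}, 10:251--260, 1990.

\bibitem{FS}
A.~Fathi and A.~Siconolfi.
On smooth time functions.
{\em Math. Proc. Cambridge Philos. Soc.}, 152:303--339, 2012.

\bibitem{Forman}
R.~Forman.
Combinatorial vector fields and dynamical systems.
{\em Math. Z.}, 228:629--681, 1998.

\bibitem{GM}
O.~Garet and R.~Marchand.
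Percolation and first-passage percolation on oriented graphs.
arXiv:1807.05736, 2018.

\bibitem{Gr}
G.~Grimmett.
{\em Percolation}, second edition.
Springer, 1999.

\bibitem{Ha}
J.~M. Hammersley.
Postulates for subadditive processes.
{\em Ann. Probab.}, 2:652--680, 1974.

\bibitem{HS}
M.~Holmes and T.~S. Salisbury.
A shape theorem for the orthant model.
arXiv:1911.02615, 2019.

\bibitem{LKMW}
M.~Lipi\'nski, J.~Kubica, M.~Mrozek, and T.~Wanner.
Conley--Morse--Forman theory for generalized combinatorial multivector fields on finite topological spaces.
{\em J. Appl. Comput. Topol.}, 7:139--184, 2023.

\bibitem{MM}
K.~J. Meyer and R.~P. McGehee.
Intensity---a metric approach to quantifying attractor robustness in ODEs.
{\em SIAM J. Appl. Dyn. Syst.}, 21:960--981, 2022.

\bibitem{Mr17}
M.~Mrozek.
Conley--Morse--Forman theory for combinatorial multivector fields on Lefschetz complexes.
{\em Found. Comput. Math.}, 17:1585--1633, 2017.

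\bibitem{Sa}
D.~Salamon.
Connected simple systems and the Conley index of isolated invariant sets.
{\em Trans. Amer. Math. Soc.}, 291:1--41, 1985.

\bibitem{Sz}
A.~Szymczak.
Stable Morse decompositions for piecewise constant vector fields on surfaces.
{\em Computer Graphics Forum}, 30(3):851--860, 2011.

\bibitem{TW}
J.~Thorpe and T.~Wanner.
Global dynamics via multivector fields on Lefschetz complexes.
arXiv:2612.08978, 2026.

\bibitem{Wo}
D.~Woukeng.
Graph multivector persistence: a unified framework for dynamic systems.
arXiv:2603.00677, 2026.

\end{thebibliography}

\end{document}
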